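\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\bG}{\mathbf G}
\newcommand{\tame}{\mathrm{tame}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dist}{dist}

\title[On the relative position of Bloch-Kato lattices]
{On the relative position of Bloch-Kato lattices over ramified fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

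\begin{document}

\begin{abstract}
For a lattice $T$ in a de Rham representation, the local Tamagawa number conjecture predicts the volume of $\exp^{-1}H^1(T(r))$. We study the lattice itself. For odd $p$ and arbitrary ramification we show that it is the image, under an explicit operator valued $\Gamma$-factor, of a lattice which is periodic in $r$ outside a set of arbitrarily small density. The $\Gamma$-factor is built from the Swan slopes, the tame exponents and the monodromy operator. The same factor extends Perrin-Riou's interpolation of the Bloch-Kato maps to non-abelian ramification, with no twist by a highly ramified character.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, $K$ a $p$-adic field and $T$ a stable lattice in a de Rham representation $V$ of $G_K$. For large $r$ the exponential map of Bloch and Kato \cite{bk} is an isomorphism from $D_{dR}(V)$ to $H^1(K,V(r))$, so the integral cohomology classes define a lattice
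\[ \Lambda_r=\exp^{-1}H^1(K,T(r))\subset D_{dR}(V). \]
The local Tamagawa number conjecture \cite{fpr} predicts its volume. As Daigle and Flach point out for Tate motives \cite[\S 2]{df}, this is much less than a description of the lattice, even in the equivariant form of the conjecture, once the Galois group is non-abelian. The purpose of this paper is to describe $\Lambda_r$ as a function of $r$, for every $K$ and $V$.

The volume is known for Tate motives over unramified fields \cite{bk}, for crystalline representations of $G_{\bq_p}$ and their abelian twists \cite{bb}, and for $\bq_p(2)$ over certain tame fields \cite{df}. A preprint of Flach, Krause and Morin \cite{fkm} treats Tate motives over any $K$, and \cite{in} lists further cases. For crystalline representations over an unramified field one also understands the lattice, since Perrin-Riou \cite{pr94} showed that the exponential maps vary analytically with $r$ after division by a factorial and an Euler factor. Her theory has been generalized in \cite{co98}, \cite{pr01} and \cite{nak}, but these generalizations do not directly produce functions of $r$. Rodrigues Jacinto \cite{rj} obtained such functions for any de Rham representation, after twisting by a character of sufficiently large conductor. We work with $V$ itself, and we find that the factorial has to be replaced by an operator $\bG_r$ on $D_{dR}(V)$.

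In section \ref{sec:gamma} we define $\bG_r$ and state our two main results. Theorem \ref{thm:lattice} says that $\bG_r^{-1}\Lambda_r$ is periodic in $r$ outside a set of arbitrarily small density, and bounds it for all large $r$. Theorem \ref{thm:interp} is the interpolation theorem. It applies for instance to any elliptic curve with additive reduction at $p$, at the trivial character. In section \ref{sec:rec} we put the reciprocity law of Cherbonnier and Colmez \cite{cc} in the form we need. Sections \ref{sec:wild} and \ref{sec:tame} evaluate it on the wild and on the tame part of $D_{dR}(V)$, and section \ref{sec:proofs} concludes the proofs. For Tate motives the outcome is as follows. We write $v$ for the valuation with $v(p)=1$ and $(a)_m=a(a+1)\cdots(a+m-1)$.

\begin{prop}\label{prop:tate}
Let $K/\bq_p$ be any finite extension, $f$ its residue degree and $e$ the prime-to-$p$ part of its ramification index. Let $T=\bz_p$ and $m=\lceil r/(p-1)\rceil$. For $\alpha\in\frac1e\bz\cap[0,1)$ define $\alpha'$ in the same set by $p\alpha'-\alpha\in\bz$, and put
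\[ \delta_\alpha(m)=v\bigl((\alpha)_m/(\alpha')_m\bigr)\quad(\alpha\neq0),\qquad \delta_0(m)=0. \]
Up to an error term, the valuations of the elementary divisors of $\Lambda_r$ with respect to $(r-1)!\,p^r\co_K$ are
\begin{itemize}
\item the numbers $\delta_\alpha(m)$, each taken $f$ times, and
\item the numbers $rs$, where $s$ runs through the positive Swan slopes of $\Ind_{G_K}^{G_{\bq_p}}\bq_p$, with multiplicity.
\end{itemize}
The error is $O(\log r)$, and it is bounded outside a set of $r$ of arbitrarily small density. If $\alpha'\neq\alpha$, then $\delta_\alpha(m)$ is unbounded along a sequence of $r$ for which the error is bounded.
\end{prop}

Thus for the tame fields of \cite{df} with $e\nmid p-1$ the lattice $\Lambda_r$ moves arbitrarily far from all multiples of $\co_K$. The volume does not detect this, because $\sum_\alpha\delta_\alpha(m)=0$. On the other hand we do not identify the periodic lattice $\bG_r^{-1}\Lambda_r$, so our results do not prove the exact volume formula.

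The link between ramification breaks and radii of convergence, which underlies section \ref{sec:wild}, is familiar from Abbes and Saito \cite{as} and, for de Rham periods, from Colmez \cite{co08}. The expression of the exponential map through primitives goes back to Perrin-Riou \cite{pr94}, Berger \cite{be03} and Nakamura \cite{nak}.

\section{The $\Gamma$-factor}\label{sec:gamma}

By Shapiro's Lemma we may replace $V$ by its induction to $G_{\bq_p}$. So from now on the base field is $\bq_p$, and we omit it from the notation. We put $D=D_{dR}(V)$, $d=\dim D$, $|p|=p^{-1}$ and $\omega=p^{-1/(p-1)}$. The letter $C$ denotes constants, varying from line to line, which depend only on the data that have been fixed, and in particular never on the twist.

Fix a basis $\zeta=(\zeta_{p^n})_n$ of $\bz_p(1)$, with period $t$. The Hodge-Tate weight of $\bq_p(1)$ is $1$. We identify $D$ with $D_{dR}(V(j))$ by means of $t^{-j}\zeta^{\otimes j}$. A class $u\in H^1_{Iw}(V)$ in cyclotomic Iwasawa cohomology has specializations $u_j\in H^1(V(j))$, and we put
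\[ \lambda_j(u)=\begin{cases}\exp^{-1}(u_j)&\text{if $j\geq1$ and $\exp:D\to H^1(V(j))$ is bijective,}\\ -\exp^*(u_j)&\text{if $j\leq0$.}\end{cases} \]
This element of $D$ is defined for all but finitely many $j$. The sign of $\exp^*$ is fixed by (R3) in section \ref{sec:rec}.

\subsection{Definition of the operators $\bG_j$}
By the $p$-adic monodromy theorem \cite{be02} there is a finite Galois extension $L/\bq_p$ over which $V$ is semistable. Let $L_0$ be its maximal unramified subfield and $M=(B_{st}\otimes V)^{G_L}$. We normalize the monodromy operator by $N(\log[\tilde p])=-1$ and use the branch $\log p=0$. Then
\[ D=(L\otimes_{L_0}M)^{G_{\bq_p}},\qquad L\otimes_{\bq_p}D=L\otimes_{L_0}M. \]
Let $I^s\supseteq I^{s+}$ be the ramification subgroups of $G_{\bq_p}$ in the upper numbering. Let $M^\tame$ be the $I^{0+}$-invariants in $M$. For $s>0$ let $M^s$ be the space of $I^{s+}$-invariants whose average under $I^s$ vanishes. The decomposition $M=M^\tame\oplus\bigoplus_sM^s$ is stable under $\varphi$, $N$ and $G_{\bq_p}$, and it induces
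\[ D=D^\tame\oplus\bigoplus_{s>0}D^s. \]
The \emph{Swan slopes} of $V$ are the numbers $s$, with multiplicity $\dim D^s$, and $0$, with multiplicity $\dim D^\tame$. For $\alpha\in\bz_{(p)}\cap[0,1)$ put $L_\alpha=L\cap\bq_p^{ur}p^\alpha$. The maximal tame subfield of $L$ is the direct sum of the $L_\alpha$, so that
\[ D^\tame=\bigoplus_\alpha D_\alpha,\qquad D_\alpha=(L_\alpha\otimes_{L_0}M)^{G_{\bq_p}}. \]
We call the $\alpha$ with $D_\alpha\neq0$ the \emph{exponents} of $V$, and we fix a common denominator $e$ for them, prime to $p$. Let $A$ be the endomorphism of $D^\tame$ equal to $\alpha+N$ on $D_\alpha$. We give $D$ a norm which is the maximum of norms on the $D_\alpha$ and $D^s$.

Extend the Pochhammer symbol to negative indices by $(a)_{-k}=1/(a-k)_k$. Put $\Gamma^*(j)=(j-1)!$ for $j\geq1$ and $\Gamma^*(j)=(-1)^j/(-j)!$ for $j\leq 0$.

\begin{definition}
For $j\in\bz$ let $m=m(j)=\lceil j/(p-1)\rceil$ and
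\[ \bG_j=\Gamma^*(j)\,p^j\cdot\begin{cases}p^{\lfloor sj\rfloor}&\text{on $D^s$,}\\ (-p)^m\,(m+A)_j^{-1}&\text{on $D^\tame$.}\end{cases} \]
\end{definition}

The linear factors of $(m+A)_j$ have positive eigenvalues if $j>0$ and negative ones if $j<0$, so $\bG_j\in GL(D)$. It commutes with all endomorphisms of $V$, and it involves neither the Frobenius nor the Hodge filtration.

\subsection{Statement of the results}
The error terms are controlled by
\[ \mu(j)=\max\bigl\{v(ej+n)-\sqrt{|n|}\ :\ n\in\bz,\ n\neq-ej\bigr\}, \]
which is large when $j$ is $p$-adically close to a small element of $\frac1e\bz$. By Lemma \ref{lem:mu} below, $\mu(r)=O(\log r)$ and the set where $\mu(r)>c$ has upper density $O(p^{-c})$. For two lattices let $\dist(\Lambda,\Lambda')$ be the least $a$ with $p^a\Lambda\subseteq\Lambda'\subseteq p^{-a}\Lambda$.

\begin{theorem}\label{thm:lattice}
Let $T$ be a stable lattice in any de Rham representation $V$, and fix a lattice $\Lambda\subset D$.
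\begin{itemize}
\item[a)] For all large $r$ one has $\dist(\Lambda,\bG_r^{-1}\Lambda_r)\leq C(1+\mu(r))$.
\item[b)] For every $c$ there is an integer $P\geq 1$ such that, for large $r$ with $\mu(r)\leq c$, the lattice $\bG_r^{-1}\Lambda_r$ depends only on $r$ modulo $P$.
\item[c)] If $D^\tame=0$ and all Hodge-Tate weights are $0$, then $\bG_r^{-1}\Lambda_r$ is periodic for all large $r$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:slopes}
Let $s_1\leq\dots\leq s_d$ be the Swan slopes of $V$. The elementary divisors of $\Lambda_r$ with respect to $\Lambda$ have valuations $r\bigl(s_i+\frac p{p-1}\bigr)+O(\log r)$.
\end{corollary}

\begin{remark}
The monodromy operator enters through harmonic sums. If $V$ is semistable and $N^2=0$, then $\bG_r$ is a scalar multiple of $1-N\sum_{l=m}^{m+r-1}l^{-1}$.
\end{remark}

For a multiple $Q$ of $p-1$ let $\cX=\varprojlim_k\bz/Qp^k\bz$. The functions $j$ and $m(j)$ extend to continuous maps $\cX\to\bz_p$. For $c\geq0$ let $\cX_c$ be the compact set of $j\in\cX$ with
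\[ v(m+\alpha+l)\leq c+\sqrt{|l|},\qquad v(m+j+\alpha+l)\leq c+\sqrt{|l|} \]
for all $l\in\bz$ and all exponents $\alpha$. Its complement has Haar measure $O(p^{-c})$. If $D_0=0$, which means that inertia fixes no nonzero vector of $M$, then every integer lies in some $\cX_c$.

\begin{theorem}\label{thm:interp}
Assume that the Hodge-Tate weights of $V$ are $\geq0$ and that $D_0=0$. There is a $Q$ with the following property. For each $u\in H^1_{Iw}(V)$ there is a unique function $\mathcal L_u:\bigcup_c\cX_c\to D$, continuous on each $\cX_c$, such that
\[ \mathcal L_u(j)=\bG_j^{-1}\lambda_j(u)\qquad\text{for all $j\in\bz$.} \]
It is determined by its values at the large positive integers, and also by its values at the large negative integers.
\end{theorem}

\begin{corollary}\label{cor:ell}
Let $E/\bq$ be an elliptic curve with additive reduction at $p$, with N\'eron differential $\omega_E$ and real period $\Omega_E$. Let $u\in H^1_{Iw}(V_pE)$ be Kato's class \cite[Thm. 12.5]{kato}, normalized so that $\exp^*(u_0)=L(E,1)\Omega_E^{-1}\omega_E$. Then
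\[ \frac{L(E,1)}{\Omega_E}\,\omega_E=-\lim_{k\to\infty}\bG_{Qp^k}^{-1}\exp^{-1}(u_{Qp^k}). \]
\end{corollary}

\subsection{Some elementary estimates}

\begin{lemma}\label{lem:mu}
\begin{itemize}
\item[a)] One has $\mu(-j)=\mu(j)$ and $|\mu(j+1)-\mu(j)|\leq\sqrt e$. For $j\neq0$ one has $0\leq\mu(j)\leq\log_p|j|+C$.
\item[b)] The set of $r\geq1$ with $\mu(r)>c\geq 0$ has upper density at most $Cp^{-c}$.
\item[c)] Let $j\neq0$, $l\in\bz$, and let $\alpha$ be an exponent. Each of $m+\alpha+l$ and $m+j+\alpha+l$ is zero or has valuation at most $\mu(j)+C\sqrt{1+|l|}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows from the definition and the bound $v(a)\leq\log_p|a|$ for a nonzero integer $a$ of archimedean size $|a|$. By the same bound only $n$ with $|n|\leq C\log^2R$ can cause $\mu(r)>c$ for some $r\leq R$. Each of them does so for at most $Rp^{-c-\sqrt{|n|}}+1$ values of $r$, which gives b). For c), multiplication by the unit $(p-1)e$ turns the two numbers into $ej+n$ and $pej+n$, where $|n|\leq C(1+|l|)$. The second is a unit unless $p\mid n$, and then it equals $p(ej+n/p)$.
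\end{proof}

\begin{lemma}\label{lem:poch}
Let $a\in\bz_p$ and $k\geq1$. Let $w$ be the maximum of $v(a+\alpha+l)$ over all exponents $\alpha$ and $0\leq l<k$. Then
\[ \|(a+A)_k/k!\|\leq Ck^d,\qquad \|k!\,(a+A)_k^{-1}\|\leq Cp^{dw}\quad\text{if $w<\infty$,} \]
with $C$ independent of $a$ and $k$.
\end{lemma}

\begin{proof}
By Vandermonde's identity $(a+A)_k/k!$ is, on $D_\alpha$, a $\bz_p$-linear combination of $1$ and the operators $\binom Ni=\pm\frac Ni\prod_{0<l<i}(1-N/l)$ with $1\leq i\leq k$. Since $N^d=0$ this gives the first bound. The second follows from
\begin{equation}\label{partial}
\frac{(k-1)!}{(Z)_k}=\sum_{l=0}^{k-1}(-1)^l\binom{k-1}l\frac1{Z+l}
\end{equation}
and from $\|(b+N)^{-1}\|\leq Cp^{dv(b)}$ for $0\neq b\in\bz_p$.
\end{proof}

\begin{definition}
Let $\Phi$ be a function with values in $D$ or $\mathrm{End}(D)$, defined on all but finitely many integers. We call $\Phi$ \emph{moderate} if the following hold.
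\begin{itemize}
\item[i)] $\|\Phi(j)\|\leq p^{C(1+\mu(j))}$ for large $|j|$.
\item[ii)] For all $c,\epsilon>0$ there is a $P\geq 1$ such that $\|\Phi(j)-\Phi(j')\|<\epsilon$ whenever $j\equiv j'\bmod P$, $|j|,|j'|\geq P$ and $\mu(j),\mu(j')\leq c$.
\end{itemize}
\end{definition}

Sums and products of moderate functions are moderate, and so are their translates by Lemma \ref{lem:mu} a). By Lemma \ref{lem:mu} c) the functions
\begin{equation}\label{linear}
j^{\pm1},\qquad(m+l+A)^{\pm1},\qquad(m+j+l+A)^{\pm1}
\end{equation}
are moderate for each fixed $l$.

\begin{lemma}\label{lem:shift}
\begin{itemize}
\item[a)] For each $h\in\bz$ the function $j\mapsto\bG_j^{-1}\bG_{j-h}$ is moderate.
\item[b)] Let $\bG'_j\in GL(D)$ be the transpose of the operator $\bG_j$ attached to $V^*$. Then $\|\bG'_{1-r}\bG_r\|\leq p^{C(1+\mu(r))}$ for large $r$. On $D^s$ this product is bounded.
\end{itemize}
\end{lemma}

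\begin{proof}
On each summand of $D$ the operator $\bG_j^{-1}\bG_{j+1}$ is the product of a periodic scalar and at most four of the functions (\ref{linear}), chosen according to $j$ modulo $p-1$. This gives a). For b) note that $\Gamma^*(r)\Gamma^*(1-r)=\pm1$ and $m(1-r)=1-m(r)$. The assertion on $D^s$ is then clear. On $D_\alpha$ the transpose of the operator $A$ of $V^*$ is $\epsilon-A$, where $\epsilon=0$ if $\alpha=0$ and $\epsilon=1$ otherwise. Hence
\[ \bG'_{1-r}\bG_r=\pm p^2\,(m+A-\epsilon)_{r-1}\,(m+A)_r^{-1}, \]
and after cancellation at most three factors (\ref{linear}) remain.
\end{proof}

\section{The reciprocity law}\label{sec:rec}

In sections \ref{sec:rec}, \ref{sec:wild} and \ref{sec:tame} we assume that the Hodge-Tate weights of $V$ are $\geq0$, and we fix $u\in H^1_{Iw}(V)$.

\subsection{Dwork's exponential}
For $\varpi^{p-1}=-p$ let $\theta(Z)=\exp(\varpi(Z-Z^p))$. This series is the product of the Artin-Hasse exponential of $\varpi Z$ and of $\exp(-\sum_{i\geq2}(\varpi Z)^{p^i}/p^i)$. It therefore has radius of convergence $>1$ and satisfies
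\begin{equation}\label{dwork}
\theta(Z)\equiv1+\varpi Z\pmod{\varpi^2}.
\end{equation}
The value $\theta(1)$ is a primitive $p$-th root of unity, and we choose $\varpi$ so that $\theta(1)=\zeta_p$.

Put $F_n=\bq_p(\zeta_{p^n})$, $F_\infty=\bigcup_nF_n$, $H=G_{F_\infty}$ and $\Gamma=G_{\bq_p}/H$. Let $\Delta$ be the torsion subgroup of $\Gamma$, $\gamma$ a generator of $\Gal(F_\infty/F_1)$ and $\chi$ the cyclotomic character. After adjoining $\zeta_p$ and an unramified extension to $L$ we may assume two things: $LF_\infty/L_0$ is totally ramified, and the maximal tame subfield of $L$ is $L_0(\varpi^{1/e'})$ for some $e'$.

\subsection{The differential equation attached to $V$}
Let $\cR$ be the Robba ring of $\bq_p$ in the variable $\pi$, so that $t=\log(1+\pi)$, and let $\cR_L$ be its finite extension attached to $L$. Let $\ell=\log\pi$, with $N(\ell)=-p/(p-1)$. The ring $\cR_L[\ell]$ carries the usual operators $\varphi$, $\psi$ and $\nabla=t(1+\pi)\,d/d\pi$. Write $\cR_L^{(n)}$ for the elements which converge over $|\zeta_{p^n}-1|\leq|\pi|<1$. For large $n$ the operator $\psi$ maps $\cR_L^{(n+1)}[\ell]$ to $\cR_L^{(n)}[\ell]$, and there is an equivariant homomorphism
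\[ \iota_n=\varphi^{-n}:\cR_L^{(n)}[\ell]\to LF_n[[t]],\qquad 1+\pi\mapsto\zeta_{p^n}e^{t/p^n}, \]
which turns $\nabla$ into $t\,d/dt$.

Let $\cD$ be the $(\varphi,\Gamma)$-module of $V$ over $\cR$ and
\[ \cN=(\cR_L[\ell]\otimes_{L_0}M)^{H,N=0}. \]
Define the Fr\'echet space $\cN^{(n)}$ in the same way from $\cR_L^{(n)}$. We write $\iota_n$ also for the map $\iota_n\otimes\varphi^{-n}:\cN^{(n)}\to F_n[[t]]\otimes D$. By Berger's theorems \cite{be02}, \cite{be08} one has $\cN[1/t]=\cD[1/t]$ and
\begin{equation}\label{berger}
\cD\subseteq\cN=\{y\in\cD[1/t]\ :\ \iota_k(y)\in F_k[[t]]\otimes D\text{ for all large $k$}\}.
\end{equation}
The inclusion uses our assumption on the weights, that is $\Fil^1D=0$.

For an element fixed by an open subgroup of $G_{\bq_p}$ let $\Av$ be the average of its Galois conjugates. We apply $\Av$ to power series in $t$ coefficient by coefficient. Writing $y=\sum_{i=0}^{p-1}(1+\pi)^i\varphi(y_i)$, so that $\psi(y)=y_0$, and using $\Tr_{F_{k+1}/F_k}\zeta_{p^{k+1}}^i=0$ for $0<i<p$, one finds
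\begin{equation}\label{avpsi}
\Av\iota_{k+1}=\Av\iota_k\circ\psi.
\end{equation}
We now fix a large $n$, independent of $u$. Any eigenvector of $\psi$ in $\cN$ with nonzero eigenvalue lies in $\cN^{(n)}$.

\subsection{Residues and primitives}
The group $H^1(V(j))$ consists of the pairs $(a,b)$ of elements of $\cD(j)^\Delta$ with $(\varphi-1)a=(\gamma-1)b$, modulo the pairs $((\gamma-1)y,(\varphi-1)y)$. We use three known facts. The first is in \cite[\S\S II.1, III.3]{cc}, see also \cite{be03}. The other two are proved in \cite[\S\S 2.3--2.5]{nak} and summarized in \cite[\S 2.2]{in}.
\begin{itemize}
\item[(R1)] There is $z\in\cD^{\psi=1}$ such that, for each $j$, the class $u_j$ is represented by a pair $(a,b)$ in which $a$ is the $\Delta$-average of $z\otimes\zeta^{\otimes j}$ and $\psi(b)=0$. (We have absorbed a normalizing constant into $z$.)
\item[(R2)] For $\xi\in D_{dR}(V(j))$ there is $y\in\cD(j)[1/t]^\Delta$ such that $\iota_k(y)-\xi$ lies in $\Fil^0\bigl(F_k((t))\otimes D_{dR}(V(j))\bigr)$ for all large $k$. For any such $y$ the pair $((\gamma-1)y,(\varphi-1)y)$ represents $\exp(\xi)$.
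\item[(R3)] If $\xi$ is the image under $\exp^*$ of the class of $(a,b)$, then $\iota_k(a)\equiv\log\chi(\gamma)\cdot\xi$ modulo the image of $\gamma-1$, for large $k$.
\end{itemize}

\begin{prop}\label{prop:rec}
There is a continuous map $j\mapsto z_j$ from $\bz/(p-1)\bz\times\bz_p$ to $\cN^{(n)}$ with the following properties for $j\in\bz$.
\begin{itemize}
\item[a)] One has $\psi(z_j)=z_j$, and $t^jz_j$ is fixed by $\Delta$.
\item[b)] If $j\leq0$, then $\exp^*(u_j)$ is the coefficient of $t^{-j}$ in $\Av\iota_n(z_j)$.
\item[c)] If $j\geq1$ and $u_j=\exp(\xi)$ with $\xi\in D$, there is $Y\in\cN^{(n)}$, fixed by $\Delta$, with
\[ \psi(Y)=p^{-j}Y,\qquad\nabla Y=t^jz_j,\qquad\xi=p^{nj}\Av\iota_n(Y)\vert_{t=0}. \]
\end{itemize}
\end{prop}

\begin{proof}
Let $h(\gamma)=\log\gamma/((\gamma-1)\log\chi(\gamma))$. This is an element of the distribution algebra of $\Gamma$, which acts continuously on $\cN^{(n)}$, and $h(\gamma)(\gamma-1)=\nabla$. Put
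\[ z_j=h\bigl(\chi(\gamma)^j\gamma\bigr)\cdot\frac1{p-1}\sum_{\delta\in\Delta}\chi(\delta)^j\delta(z). \]
Continuity and a) are clear, and $z_j\otimes\zeta^{\otimes j}=h(\gamma)a$ for the pair $(a,b)$ in (R1). Taking the coefficient of $t^{-j}$ in $\Av\iota_k$ is a continuous $\Gamma$-invariant map on $\cN^{(k)}(j)$. Since $h(1)=1/\log\chi(\gamma)$, part b) follows from (R3) and (\ref{avpsi}).

In c) take $y$ as in (R2). After changing $y$ by an element of $\cD(j)^\Delta$ we have $(\gamma-1)y=a$ and $(\varphi-1)y=b$. The first equation gives $\nabla y=z_j\otimes\zeta^{\otimes j}$. Applying $\psi$ to the second gives $\psi(y)=y$. So $Y=t^jy\otimes\zeta^{\otimes-j}$ is fixed by $\Delta$ and satisfies the first two equations. For large $k$ we have
\[ \iota_k(Y)\in p^{-kj}\xi+t^jF_k[[t]]\otimes D. \]
Hence $Y\in\cN$ by (\ref{berger}), and then $Y\in\cN^{(n)}$. The third equation follows from (\ref{avpsi}).
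\end{proof}

The decomposition of $M$ induces one of $\cN$ which is respected by all the operators above. We may therefore compute the components of $\lambda_j(u)$ separately.

\section{The wildly ramified part}\label{sec:wild}

Fix $s>0$ with $M^s\neq0$. The aim of this section is the following statement.

\begin{prop}\label{prop:wild}
For a suitable $Q$, independent of $u$, the $D^s$-component of $\bG_j^{-1}\lambda_j(u)$ extends to a continuous function on $\cX$.
\end{prop}

\subsection{Character sums over a ramification group}
Let $I=\Gal(LF_n/L_0)$, and let $J\supset J^+$ be the images of $I^s$ and $I^{s+}$ in $I$. The quotient $J/J^+$ is a nontrivial elementary abelian $p$-group. For a nontrivial character $\eta$ of it and $f\in\cR_L^{(n)}[\ell]$ put
\[ S_\eta(f)=\sum_{g\in J}\eta(g)\,g(\iota_nf)\in LF_n[[t]], \]
where $g$ acts on the coefficients only. In this section we take coefficients in a sufficiently large finite extension of $LF_n$.

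\begin{lemma}\label{lem:wild}
There are a constant $c=c_\eta$ with $|c|=p^{1+s}$ and a radius $R>\omega/|c|$ with the following property. The map $f\mapsto e^{-ct}S_\eta(f)$ takes values in the Banach space $\cA$ of series converging on $|t|\leq R$, and it is continuous on elements of bounded degree in $\ell$.
\end{lemma}

\begin{proof}
We first write $\iota_n$ as a Taylor expansion. Recall that $\cR_L$ is the Robba ring over $L_0$ in a variable $\pi_L$. Since $n$ is large, $\pi/\pi_L^{e_L}$ is a unit of absolute value $1$ on the annulus of $\cR_L^{(n)}$, where $e_L=[LF_n:L_0F_n]$. So $y_0=\iota_n(\pi_L)\vert_{t=0}$ is a uniformizer of $LF_n$. Let $\tilde f(y)$ be obtained from $f$ by applying $\varphi^{-n}$ to its coefficients and substituting $y$ for $\pi_L$. We put $\tilde\ell=\log\tilde\pi$. Then $\tilde f$ is analytic on the disc $|y-y_0|<|y_0|$. Let
\[ \tau(y)=p^n\log(1+\tilde\pi(y)). \]
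On the circle $|y|=|y_0|$ the function $\tau$ vanishes where $1+\tilde\pi$ is a primitive $p^n$-th root of unity. Counted with multiplicity it has $e_L[F_n:\bq_p]=|I|$ zeros there. So these are the points $gy_0$ for $g\in I$, and they are simple. The supremum of $|\tau|$ on the circle is $\omega/p$. A unit on a circle has constant absolute value, and therefore
\begin{equation}\label{tau}
|\tau(y)|=\frac\omega p\prod_{g\in I}\frac{|y-gy_0|}{|y_0|}\qquad\text{for }|y|=|y_0|.
\end{equation}
We have $\tau(\iota_n(\pi_L))=t$. Hence for $g\in J$ the series $g(\iota_nf)$ is the expansion of $\tilde f$ at $gy_0$ in the local parameter $t=\tau(y)$.

Next we isolate the smallest disc containing $Jy_0$. Let $i(g)$ be the normalized valuation of $gy_0/y_0-1$ in $LF_n$. By \cite[Ch. IV]{serre} there is an integer $\nu\geq1$ with
\[ J=\{g:i(g)\geq\nu\},\qquad s=\frac1{|I|}\sum_{g\in I}\min(i(g),\nu). \]
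Introduce the coordinate $w$ by $y=y_0(1+y_0^\nu w)$, and let $w_g$ be the coordinate of $gy_0$. By loc. cit. the reduction $g\mapsto\bar w_g$ embeds $J/J^+$ as an additive subgroup $W$ of $\bar{\mathbb F}_p$. By (\ref{tau}) we can write $\tau=a\,q(w)$, where $|a|=\omega p^{-1-s}$ and $q$ is a power series with integral coefficients, radius of convergence $>1$ and reduction
\[ \bar q=\prod_{w'\in W}(w-w')^{|J^+|}. \]

We now construct an analytic function which takes the value $\eta(g)$ at $w_g$. Write $\eta(g)=\zeta_p^{\phi(\bar w_g)}$ with a nonzero linear form $\phi:W\to\mathbb F_p$. A suitable multiple $h_0$ of the additive polynomial $\prod_{w'\in\ker\phi}(w-w')$ restricts to $\phi$ on $W$. Then $h_0-h_0^p$ has degree $|W|$ and vanishes on $W$. Let $h$ be a polynomial lifting $h_0^{|J^+|}$. For a suitable unit $c_1$ the series $\varepsilon=c_1q-(h-h^p)$ reduces to zero. Hence
\[ \Theta(w)=\theta(h(w))\exp(\varpi\varepsilon(w)) \]
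is analytic on a disc $|w|\leq\rho$ with $\rho>1$. On $|w|\leq1$ it satisfies
\[ d\Theta=\varpi c_1\Theta\,dq,\qquad\Theta^p=\exp(p\varpi c_1q). \]
By the second equation $\Theta(w_g)$ is a $p$-th root of unity for $g\in J$, and by (\ref{dwork}) it is $\eta(g)$. By the first, the expansion of $\Theta$ at $w_g$ in the parameter $t$ is $\eta(g)e^{-ct}$, where $c=-\varpi c_1/a$. Note that $|c|=p^{1+s}$.

For $\rho$ close to $1$ the function $\tau$ is a finite map of degree $|J|$ from $|w|\leq\rho$ onto the disc of radius $R=|a|\rho^{|J|}>\omega/|c|$. Its fibre over $0$ consists of the $w_g$ with $g\in J$. Thus $e^{-ct}S_\eta(f)$ is the trace of $\Theta\tilde f$ along this map, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:wild}}
Let $\partial=d/dt$. On $\cA$ we have $\|\partial^k\|\leq|k!|R^{-k}$. Since $|k!|^{1/k}\to\omega$ it follows that $\|(\partial/c)^k\|\to0$. So the binomial series $(1+\partial/c)^{-j}$ is a bounded operator on $\cA$ depending continuously on $j\in\bz_p$. In particular $\partial$ is bijective on $e^{ct}\cA$, and
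\begin{equation}\label{power}
\partial^{-j}(e^{ct}F)=c^{-j}e^{ct}(1+\partial/c)^{-j}F\qquad(j\in\bz,\ F\in\cA).
\end{equation}

Let $(m_i)$ be an $L_0$-basis of $M^s$. After extending scalars write $\varphi^{-n}(m_i)=|J|\sum_\eta m_{i,\eta}$, where $m_{i,\eta}$ is an $\eta$-eigenvector for the linear action of $J$. By the definition of $M^s$ only nontrivial characters of $J/J^+$ occur. Averaging first over $J$ we get
\begin{equation}\label{avwild}
\Av\iota_n\Bigl(\sum_if_i\otimes m_i\Bigr)=\Av\sum_{i,\eta}S_\eta(f_i)\,m_{i,\eta}.
\end{equation}
Let $\sum_iz_{j,i}\otimes m_i$ be the $M^s$-component of $z_j$. We claim that the $D^s$-component of $\lambda_j(u)$ is
\begin{equation}\label{wildformula}
(-1)^{j-1}\,\Gamma^*(j)\Av\sum_{i,\eta}\bigl(\partial^{-j}S_\eta(z_{j,i})\bigr)\big\vert_{t=0}\,m_{i,\eta}.
\end{equation}
For $j\leq0$ this is Proposition \ref{prop:rec} b) together with (\ref{avwild}). For $j\geq1$ let $\sum_iY_i\otimes m_i$ be the $M^s$-component of $Y$. Since $\nabla Y_i=t^jz_{j,i}$, the series $p^{nj}S_\eta(Y_i)$ is a primitive of $t^{j-1}S_\eta(z_{j,i})$. By Lemma \ref{lem:wild} it lies in $e^{ct}\cA$, where primitives are unique. Integrating by parts $j-1$ times we find that its value at $0$ is $(-1)^{j-1}(j-1)!\,(\partial^{-j}S_\eta(z_{j,i}))\vert_{t=0}$. Now (\ref{wildformula}) follows from Proposition \ref{prop:rec} c) and (\ref{avwild}).

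Choose a multiple $Q$ of $p-1$ such that $Qs\in\bz$ and $|c_\eta^Qp^{Q(1+s)}-1|<1$ for all $\eta$. Then $(-c_\eta)^{-j}p^{-j-\lfloor sj\rfloor}$ extends continuously to $\cX$. The proposition follows from (\ref{power}), (\ref{wildformula}) and the continuity of $j\mapsto z_j$. \qed

\section{The tamely ramified part}\label{sec:tame}

In this section $z_j$, $Y$, $\lambda_j(u)$ and $\bG_j$ stand for their tame components. Put
\[ R_i(j)=(m+A)_i\,(m+j+A)_i^{-1}\qquad(i\in\bz). \]
All linear factors in this expression are invertible if $|i|<|m|$, or if $D_0=0$.

\begin{prop}\label{prop:tame}
There are $\epsilon>0$ and continuous maps $b_i:\bz/(p-1)\bz\times\bz_p\to D^\tame$, for $i\in\bz$, with $\|b_i(j)\|\leq Cp^{-\epsilon|i|}$ and with the following properties.
\begin{itemize}
\item[a)] If $D_0=0$, then $\bG_j^{-1}\lambda_j(u)=\sum_{i\in\bz}R_i(j)b_i(j)$ whenever $\lambda_j(u)$ is defined.
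\item[b)] In general $\bG_j^{-1}\lambda_j(u)-\sum_{|i|<|m|}R_i(j)b_i(j)$ tends to $0$ as $j\to\pm\infty$.
\end{itemize}
\end{prop}

\subsection{Descent to the first cyclotomic layer}
The ring attached to the maximal tame subfield of $L$ is $L_0\otimes\cR[\pi^{1/e'}]$. For $0<\rho<1$ let $\cS_\rho$ be obtained by adjoining $\pi^{1/e'}$ and $\ell$ to the ring of analytic functions over $L_0$ on $\rho<|\pi|<1$. The tame component of $\cN$ is the union of the modules $(\cS_\rho\otimes M^\tame)^{H,N=0}$.

For $|\pi|>\omega$ one has $|\varphi(\pi)/\pi^p-1|<1$. So for $\rho\geq\omega$ the map $\varphi$ sends $\cS_{\rho^p}$ to $\cS_\rho$ and makes the latter a free module with basis $(1+\pi)^i$, $0\leq i<p$. Consequently $\psi$ maps $\cS_\rho$ to $\cS_{\rho^p}$. It is $p^{-1}\varphi^{-1}$ composed with a trace, hence continuous on elements of bounded degree in $\ell$. Being eigenvectors of $\psi$, the elements $z_j$ and $Y$ therefore lie in
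\[ \cN'=(\cS_{\omega^p}\otimes M^\tame)^{H,N=0}, \]
and $z_j\in\cN'$ depends continuously on $j$. On $\cN'$ the maps $\iota_k=\iota_n\varphi^{n-k}$ are defined for $1\leq k\leq n$, and (\ref{avpsi}) still holds. Thus Proposition \ref{prop:rec} is valid for the tame component with $n=1$. For Tate motives this descent is also carried out in \cite[\S 4]{df}.

\subsection{A change of variable}
Define $x$ by $1+\pi=\theta(x/\varpi)=\exp(x+x^p/p)$. By (\ref{dwork}) we have $|\pi/x-1|<1$ on a disc $|x|<\rho_1$ with $\rho_1>\omega$. So $x$ is a coordinate there, defined over $\bq_p$, and $x^{1/e'}$ and $\log x$ make sense. The group $\Delta$ acts by $x\mapsto\chi(\delta)x$, and $\iota_1$ is a Taylor expansion at $x=\varpi$. With $X=-x^{p-1}/p$ we have
\begin{equation}\label{tX}
t=x(1-X),\qquad t^j\,\frac{dt}t=x^j(1-X)^{j-1}\,\frac{1-pX}{p-1}\,\frac{dX}X.
\end{equation}

Let $\xi\in D_\alpha$ and $\beta=(p-1)\alpha$. The element $\varpi^\beta=\iota_1(x^\beta)\vert_{t=0}$ spans $L_\alpha$ over $L_0$, so that $\xi=\varpi^\beta\otimes\xi_0$ with $\xi_0\in M^\tame$. On the annulus $U:\omega^p<|x|<\rho_1$ put
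\[ \hat\xi=x^\beta\exp\Bigl(\frac{p-1}p\log(x)\,N\Bigr)\varphi(\xi_0). \]
It is killed by the total monodromy operator. From $N\varphi=p\varphi N$ and $\log p=0$ we get
\begin{equation}\label{hat}
\iota_1(\hat\xi)=X^A\xi,\qquad X\frac d{dX}\hat\xi=\widehat{A\xi},
\end{equation}
where $X^A$ is the binomial series at $X=1$. The preimage of $\Delta$ in $G_{\bq_p}$ fixes $\log x$ and preserves the line $L_0x^\beta$, which is mapped isomorphically and equivariantly onto $L_\alpha$. So this group fixes $\hat\xi$.

As $\xi$ runs through bases of the $D_\alpha$, the $\xi_0$ form an $L_0$-basis of $M^\tame$. Hence over $U$ the $\hat\xi$ form a basis of $\cS_{\omega^p}\otimes M^\tame$ consisting of invariants. The coordinates of an element of $\cN'$ in this basis are fixed by $H$ and killed by $N$, so they are analytic functions on $U$ defined over $\bq_p$. In this way we regard elements of $\cN'$ as $D^\tame$-valued functions on $U$. Those fixed by $\Delta$ are Laurent series in $X$.

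By Proposition \ref{prop:rec} a) the function $x^jz_j$ is fixed by $\Delta$. We define $b_i=b_i(j)$ by
\[ x^{j-(p-1)m}\,\frac{1-pX}{p-1}\,z_j=\sum_{i\in\bz}X^ib_i. \]
The exponent $j-(p-1)m$ depends only on $j$ modulo $p-1$. So the left side varies continuously in a compact set of functions on an annulus $p^{-\epsilon}\leq|X|\leq p^\epsilon$. This gives the continuity of the $b_i$ and the bound in Proposition \ref{prop:tame}. By (\ref{tX}) we have
\begin{equation}\label{form}
t^jz_j\,\frac{dt}t=(-p)^m\sum_{i\in\bz}X^{m+i}(1-X)^{j-1}\,b_i\,\frac{dX}X.
\end{equation}

\subsection{Beta integrals}
For $k\in\bz$ define an operator on $D^\tame$ by
\[ B_j(k)=\begin{cases}\displaystyle\sum_{l=0}^{j-1}(-1)^l\binom{j-1}l(k+l+A)^{-1}&j\geq1,\\[3mm] \displaystyle(-1)^j\binom{k+A-1}{-j}&j\leq0.\end{cases} \]
On $D_0$ a term with $k+l=0$ is to be omitted. If no term is omitted, then $B_j(k)=\Gamma^*(j)(k+A)_j^{-1}$, by (\ref{partial}) when $j\geq1$. In particular
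\begin{equation}\label{GB}
\bG_j=p^j(-p)^mB_j(m),\qquad B_j(m)^{-1}B_j(m+i)=R_i(j),
\end{equation}
the second identity being valid if $|i|<|m|$ or $D_0=0$. Lemma \ref{lem:poch} gives the rough bounds
\begin{equation}\label{rough}
\|B_j(k)\|\leq C(1+|j|+|k|)^d,\qquad\|B_j(m)^{-1}\|\leq C(1+|j|)^d.
\end{equation}

\begin{lemma}\label{lem:beta}
One has
\[ \lambda_j(u)=p^j(-p)^m\Bigl(\sum_{i\in\bz}B_j(m+i)\,b_i+E_j\Bigr), \]
where $E_j\in D_0$ vanishes for $j\leq0$ and decays exponentially as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $j\leq0$. We have $\iota_1(t)=t/p$. So by Proposition \ref{prop:rec} b) and (\ref{hat}), $\exp^*(u_j)$ is $p^j$ times the residue at $X=1$ of the product of $X^A$ and (\ref{form}). This residue lies in $D$, so averaging does not change it. The residue of $X^{k+A-1}(1-X)^{j-1}dX$ is $-B_j(k)$, and the formula follows.

Let $j\geq1$ and write $Y=\sum_kX^ky_k$. By Proposition \ref{prop:rec} c) and (\ref{hat}) we have $\lambda_j(u)=p^j\sum_ky_k$, and $\sum_kX^k(k+A)y_k\,dX/X$ equals (\ref{form}). This determines all the $y_k$ except for the $D_0$-component $y$ of $y_0$, and it gives the formula with $E_j=(-p)^{-m}y$.

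It remains to bound $y$. Choose $\omega<\rho<\rho'<\rho_1$ with $\rho'^p<\omega$, and write $\|\cdot\|_\rho$ for the supremum norm on $|x|=\rho$. On $\omega\leq|x|\leq\rho'$ we have $|t|\leq p\rho'^p$, so the coefficient of $dX/X$ in (\ref{form}) is bounded there by $C(p\rho'^p)^j$. The norm of $(k+A)^{-1}$ grows only polynomially in $k$. Hence
\[ \|Y-y\|_\rho\leq C(p\rho'^p)^j. \]
The operator $\psi$ is bounded from the circle of radius $\rho$ to the circle of radius $\rho^p$, since it is given by the trace along the finite map $\varphi$ between them. Both circles lie in $U$. From $Y=p^j\psi(Y)$ we obtain
\[ \|y\|\leq\|Y\|_{\rho^p}\leq Cp^{-j}\max\bigl(\|y\|,\|Y-y\|_\rho\bigr). \]
For large $j$ this forces $\|y\|\leq C\rho'^{pj}$, and so $\|E_j\|\leq C(\rho'^p/\omega)^j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tame}]
Part a) is Lemma \ref{lem:beta} combined with (\ref{GB}). In b) the difference equals
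\[ B_j(m)^{-1}\Bigl(\sum_{|i|\geq|m|}B_j(m+i)\,b_i+E_j\Bigr). \]
This tends to $0$ by (\ref{rough}) and the exponential decay of $b_i$ and $E_j$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Writing $R_i(j)$ as a quotient of two Pochhammer symbols of length $|i|$, we get from Lemma \ref{lem:poch}
\begin{equation}\label{Rbound}
\|R_i(j)\|\leq C(1+|i|)^dp^{dw},
\end{equation}
where $w$ is the maximum of $v(m+\alpha+l)$ and $v(m+j+\alpha+l)$ over all exponents $\alpha$ and $|l|\leq|i|$. This holds for all $j\in\cX$ with $w<\infty$.

\subsection{Interpolation}
\begin{proof}[Proof of Theorem \ref{thm:interp}]
Since $D_0=0$, no Tate twist of $V$ or $V^*$ has a nonzero crystalline period. So $H^0(V(j))=H^2(V(j))=0$, the dimension of $H^1(V(j))$ is $d$, and the kernel of $\exp$ on $D$ is $\Fil^jD$. Hence $\lambda_j(u)$ is defined for all $j$.

Take $Q$ as in Proposition \ref{prop:wild} for all $s$ at once. That proposition defines the wild components of $\mathcal L_u$. On $\cX_c$ each $R_i$ is continuous, and (\ref{Rbound}) holds with $w\leq c+\sqrt{|i|}$. So the series in Proposition \ref{prop:tame} a) converges uniformly on $\cX_c$ and defines the tame component.

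For the uniqueness statements let $j\in\cX_c$, and choose integers $j_k\equiv j\bmod Qp^k$, of either sign, with $Qp^k\leq|j_k|\leq2Qp^k$. It suffices to show that all $j_k$ lie in $\cX_{c+C}$. Consider one of the numbers $m+\alpha+l$ and $m+j+\alpha+l$ for $j_k$. If its valuation is less than $k$, it agrees with the corresponding valuation for $j$. Otherwise the valuation for $j$ is also at least $k$, so that $k\leq c+\sqrt{|l|}$. Our number is a nonzero element of $\frac1e\bz$ of archimedean size at most $C(p^k+|l|)$. Its valuation is therefore at most $c+C+\sqrt{|l|}$.
\end{proof}

If $E$ has additive reduction then $D_0=0$ for $V=V_pE$. Corollary \ref{cor:ell} follows by taking $j=0$ and $j_k=Qp^k$, since $\bG_0=1$.

\subsection{The lattices}
Now $V$ is again an arbitrary de Rham representation.

\begin{prop}\label{prop:moderate}
For every $u\in H^1_{Iw}(V)$ the function $j\mapsto\bG_j^{-1}\lambda_j(u)$ is moderate.
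\end{prop}

\begin{proof}
Replacing $V$ by $V(h)$ leaves the operators $\bG_j$ unchanged, and for large $|j|$ it shifts the index of $\lambda_j(u)$ by $h$. By Lemma \ref{lem:shift} a) we may thus assume that the weights are $\geq0$. The wild components are moderate by Proposition \ref{prop:wild}. For the tame one use Proposition \ref{prop:tame} b). Each $R_i$ is a product of functions (\ref{linear}), so each term $R_ib_i$ is moderate. By (\ref{Rbound}) and Lemma \ref{lem:mu} c) we have
\[ \|R_i(j)b_i(j)\|\leq p^{\,d\mu(j)+C\sqrt{1+|i|}-\epsilon|i|}\qquad\text{for }|i|<|m|. \]
This gives condition i) for the sum. It also shows that the terms tend to $0$ uniformly on $\mu(j)\leq c$ as $|i|\to\infty$, which gives ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
The cokernel of $H^1_{Iw}(T)\to H^1(T(j))$ embeds into $H^2_{Iw}(T(j))^\Gamma$. The module $H^2_{Iw}(T)$ is finitely generated over $\bz_p$ by local duality. So for large $|j|$ this cokernel is finite and is killed by a fixed power $p^a$. Let $U_j$ be the kernel of
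\[ H^1_{Iw}(T)\to H^1(T(j)/p^a). \]
It is a finitely generated $\bz_p[[\Gamma]]$-module which depends only on $j$ modulo $(p-1)p^a$, and for large $|j|$ its image in $H^1(T(j))$ is $p^aH^1(T(j))$. Fix a residue class, and let $u^{(1)},\dots,u^{(k)}$ generate the corresponding module. For large $r$ in this class
\begin{equation}\label{span}
\bG_r^{-1}\Lambda_r=\sum_{i=1}^k\bz_p\cdot p^{-a}\,\bG_r^{-1}\lambda_r(u^{(i)}).
\end{equation}
By Proposition \ref{prop:moderate} the elements of $\bG_r^{-1}\Lambda_r$ have norm at most $p^{C(1+\mu(r))}$.

By Tate duality the dual of $\Lambda_r$ is the lattice $\exp^*H^1(T^*(1-r))$ in $D_{dR}(V^*)$. The same argument, applied to $V^*$ and $j=1-r$, shows that the elements of the dual of $\bG'_{1-r}\Lambda_r$ have norm at most $p^{C(1+\mu(r))}$. So $\bG'_{1-r}\Lambda_r$ contains all vectors of norm at most $p^{-C(1+\mu(r))}$. By Lemma \ref{lem:shift} b) so does
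\[ \bG_r^{-1}\Lambda_r=(\bG'_{1-r}\bG_r)^{-1}\,\bG'_{1-r}\Lambda_r, \]
after enlarging $C$. This proves a).

By a), for large $r$ with $\mu(r)\leq c$ the lattices (\ref{span}) all contain a fixed lattice $\Lambda'$. By condition ii) their generators modulo $\Lambda'$ depend, for large $r$, only on $r$ modulo some $P$. This proves b). In case c) no twist is needed for $V$ or for $V^*$. By Proposition \ref{prop:wild} the generators in (\ref{span}), and those of the dual, are then bounded and uniformly continuous with no condition on $\mu$. The product $\bG'_{1-r}\bG_r$ is bounded, so the same argument applies to all large $r$.
\end{proof}

Corollary \ref{cor:slopes} follows from part a), from (\ref{GB}) and (\ref{rough}), and from the estimate $v((r-1)!)=r/(p-1)+O(\log r)$.

\subsection{Tate motives}
\begin{proof}[Proof of Proposition \ref{prop:tate}]
Here $V=\Ind_{G_K}^{G_{\bq_p}}\bq_p$, $D=K$ and $N=0$. The space $D_\alpha=K\cap\bq_p^{ur}p^\alpha$ has dimension $f$ for each $\alpha\in\frac1e\bz\cap[0,1)$. We show that the error term is $O(1+\mu(r))$, which suffices by Lemma \ref{lem:mu}. By Theorem \ref{thm:lattice} a) and Lemma \ref{lem:shift} a) we only have to compute $\bG_r$ on $D_\alpha$ when $r=(p-1)m$. If $\alpha=0$, then $(m)_r=(pm-1)!/(m-1)!$ has valuation $m-1$. If $\alpha\neq0$, then $(m+\alpha)_r=(\alpha)_{pm}/(\alpha)_m$, and the factors of $(\alpha)_{pm}$ divisible by $p$ are the $p(\alpha'+l)$ with $0\leq l<m$. So
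\[ v(\bG_r\vert_{D_\alpha})=v((r-1)!)+r+\delta_\alpha(m)+O(1), \]
as claimed.

Now let $\alpha'\neq\alpha$. Put $\alpha_0=\alpha$ and $\alpha_{k+1}=\alpha_k'$, a periodic sequence. The number of factors of $(\alpha)_m$ divisible by $p^k$ is $\lceil m/p^k-\alpha_k\rceil$. Writing $\{\cdot\}$ for the fractional part we get
\begin{equation}\label{digits}
\delta_\alpha(m)=\sum_{k\geq1}\Bigl(\mathbf 1_{\{m/p^k\}>\alpha_k}-\mathbf 1_{\{m/p^k\}>\alpha_{k+1}}\Bigr).
\end{equation}
The difference $\delta_\alpha(m+1)-\delta_\alpha(m)=v(m+\alpha)-v(m+\alpha')$ is not always zero. So there is $m_1\geq1$ with $\delta_\alpha(m_1)\neq0$. Let $h$ be a large multiple of the period of $(\alpha_k)$, and put
\[ m_n=m_1(1+p^h+\dots+p^{(n-1)h}). \]
For $0\leq i<n$ and $1\leq k\leq h$ the number $\{m_n/p^{ih+k}\}$ differs from $\{m_1/p^k\}$ by at most $2m_1p^{-h}$. The numbers $\{m_1/p^k\}$ tend to $0$ and keep a positive distance from all the $\alpha_l$. So if $h$ is large, each of the first $n$ blocks of $h$ terms in (\ref{digits}) for $m_n$ contributes $\delta_\alpha(m_1)$, and the later terms vanish. Thus $\delta_\alpha(m_n)=n\,\delta_\alpha(m_1)$ is unbounded.

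Finally we check that $\mu$ is bounded on $r_n=(p-1)m_n$. Let $B=e(p-1)m_1$, which we may assume is less than $p^h-1$. For $l\in\bz$ we have
\[ (p^h-1)(er_n+l)=Bp^{nh}+w,\qquad w=(p^h-1)l-B\neq0. \]
If $v(w)<nh$, the valuation of this integer is $v(w)$. Otherwise $w$ has archimedean size at least $p^{nh}$, and the integer is at most $B+1$ times as large as $w$. In both cases $v(er_n+l)\leq\log_p(1+|l|)+C$ whenever $er_n+l\neq0$. Hence $\mu(r_n)\leq C$.
\end{proof}

\end{document}
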